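\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\nnn}{\mathfrak{n}}
\newcommand{\locala}{(A,\mathfrak{m},k)}
\newcommand{\localb}{(B,\mathfrak{n},l)}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\title[A short proof of the descent of formal regularity]{A short proof of the descent of formal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvite, Barral and Majadas proved that formal regularity descends along homomorphisms of finite flat dimension between arbitrary local rings. They deduced this from a non-noetherian form of Avramov's injectivity theorem for the second Andr\'e-Quillen homology module. We give a short proof of both theorems that needs only Koszul complexes and the comparison theorem for resolutions. It uses no divided power structures, Hopf algebras, algebra resolutions or minimal sets of generators.
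\end{abstract}

\maketitle
\setcounter{secnumdepth}{1}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

A noetherian local ring $\locala$ is regular exactly when the Andr\'e-Quillen homology module $\HH_2(A,k,k)$ is zero. This condition makes sense for every local ring. S. Alvite, N. G. Barral and J. Majadas \cite{ABM1} call it formal regularity with the discrete topology, and they show that it holds for valuation rings and for perfectoid rings at their maximal ideals. Their main theorem, which generalizes the descent of regularity from perfectoid algebras due to B. Bhatt, S. Iyengar and L. Ma \cite{BIM}, is the following:\\

\noindent\textbf{Theorem \ref{descent}.} \textit{Formal regularity with the discrete topology passes from $B$ to $A$ along any local homomorphism $A\to B$ of finite flat dimension between arbitrary local rings.}\\

Behind it lies a stronger statement \cite[Theorem 2.1]{ABM1}: for a local homomorphism $\locala\to\localb$ with $\Tor^A_q(k,B)=0$ for $q\gg0$, the map $\HH_2(A,k,l)\to\HH_2(B,l,l)$ is injective. In the noetherian case this is a theorem of L. Avramov \cite{Av1}, \cite{Av2}. The purpose of this paper is to give a simpler proof of the general statement.

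The proof in \cite{ABM1} works with simplicial resolutions and the divided powers on their homology. It uses the Hopf algebra structure on the Tor algebra of a residue field, and the structure theorem for Hopf algebras with divided powers. A second proof given there uses minimal differential graded resolutions, and requires $\mmm$ to have a minimal set of generators. For noetherian rings the simplest proof we know is that of \cite{ABM2}, which adapts an argument of T. Gulliksen \cite[1.4.9]{GL}. After a Cohen factorization and a choice of minimal generators, it constructs a derivation of degree $-2$ on a Tate resolution and applies its powers to the divided powers of a variable.

We keep Gulliksen's idea that a free summand of the first Koszul homology module produces nonzero Tor modules in all even degrees, but we make two changes. First, the summand gives an explicit resolution of period two, which is not required to be free. This resolution detects the nonzero classes directly, and replaces both the Tate resolution and the derivation. Second, if a Koszul cycle becomes a boundary over $B$, we lift that boundary to a polynomial ring over $A$ and subtract it. The resulting cycle becomes \emph{zero} over $B$. This is the property for which minimal generators are used in \cite{ABM2}, and with it there are no divided powers to compute.

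Section 1 states the two standard facts that we quote and constructs the periodic resolution (Proposition \ref{key}). Section 2 proves the injectivity theorem (Theorem \ref{main}). At no extra cost, the hypothesis on Tor may be imposed on any $B$-module $M$ with $\nnn M\neq M$ instead of $B$. Section 3 deduces Theorem \ref{descent} and recovers Gulliksen's result. No result of \cite{ABM1} or \cite{ABM2} is used in the proofs.

\section{Formal regularity and Koszul homology}

Rings are commutative, and no ring is assumed noetherian. The notation $\locala$ stands for a local ring with its maximal ideal and residue field. We write $\HH_i(A,B,M)$ and $\HH^i(A,B,M)$ for Andr\'e-Quillen homology and cohomology \cite{An}.

Given a family $x=\{x_i\}$ of elements of a ring $A$, finite or not, the Koszul complex $K(x;A)$ is the exterior algebra of a free $A$-module with basis $\{e_i\}$, with the differential determined by $de_i=x_i$ and the Leibniz rule. Its homology is annihilated by the $x_i$. The \emph{coordinates} of an element of degree one are its coefficients in the basis $\{e_i\}$. For an $A$-module $M$ we put $K(x;M)=K(x;A)\otimes_AM$.

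\subsection{Formal regularity}

\begin{defn}\label{defn} \cite[Definition 1.13]{ABM1}
A local ring $\locala$ is \emph{formally regular with the discrete topology} when $\HH^2(A,k,V)=0$ for every $k$-vector space $V$.
\end{defn}

The cotangent complex of $A\to k$ is a complex of $k$-vector spaces, so
\[ \HH^2(A,k,V)=\Hom_k(\HH_2(A,k,k),V),\qquad \HH_2(A,k,V)=\HH_2(A,k,k)\otimes_kV. \]
Hence the definition amounts to $\HH_2(A,k,k)=0$. All we need about this module is its classical description by Koszul homology.

\begin{lem}\label{koszul} \cite[15.12]{An}, \cite[2.5.1]{MR}
Let $\locala$ be a local ring, $x$ any family of generators of $\mmm$, and $K=K(x;A)$. For each $k$-vector space $V$ there is an exact sequence
\[ 0\to\HH_2(A,k,V)\to\HH_1(K)\otimes_kV\to K_1\otimes_AV, \]
whose last map is induced by the inclusion of the cycles in $K_1$. This sequence is natural: if $f:\locala\to\localb$ is a local homomorphism and $L=K(f(x),y;B)$, where $f(x)$ and $y$ together generate $\nnn$, then the canonical map $\alpha:\HH_2(A,k,l)\to\HH_2(B,l,l)$ is the restriction of the map
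\[ \beta:\HH_1(K)\otimes_kl\to\HH_1(L) \]
induced by $K\to L$.
\end{lem}

\subsection{A periodic resolution}

The second fact that we quote is the comparison theorem. Note that it asks neither that the source be exact nor that the target be free.

\begin{lem}\label{comparison} \cite[III.6.1]{Mac}
Let $T$ and $E$ be complexes of $R$-modules concentrated in degrees $\geq0$, with every $T_q$ free and $\HH_q(E)=0$ for $q>0$. Then every homomorphism $\HH_0(T)\to\HH_0(E)$ is induced by a chain map $T\to E$, which is unique up to homotopy.
\end{lem}

\begin{prop}\label{key}
Let $R$ be a ring and $C$ the Koszul complex on a family of generators of an ideal $\aaa$. Let $z\in C_1$ be a cycle and $\lambda:\HH_1(C)\to R/\aaa$ an $R$-linear map with $\lambda[z]=1$. If $M$ is an $R$-module annihilated by the coordinates of $z$, then for every $n\geq0$ there is a surjective homomorphism
\[ \Tor^R_{2n}(R/\aaa,M)\to M/\aaa M. \]
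\end{prop}

\begin{proof}
Let $N\subset C_1$ be the submodule of cycles whose classes lie in $\ker\lambda$. It contains $dC_2$. The kernel of $d:C_1/N\to R$ is mapped isomorphically onto $R/\aaa$ by $\lambda$, so it is generated by $z+N$, and the annihilator of $z+N$ is $\aaa=dC_1$. Therefore the periodic complex
\[ E:\qquad \cdots\xrightarrow{\ z\ }C_1/N\xrightarrow{\ d\ }R\xrightarrow{\ z\ }C_1/N\xrightarrow{\ d\ }R, \]
with $R$ in even degrees and $C_1/N$ in odd degrees, is a resolution of $R/\aaa$.

Let $T=\bigoplus_{i\geq0}Ct^i$, where $Ct^i$ is a copy of the graded module $C$ with degrees raised by $2i$. With the convention $t^{-1}=0$, put
\[ \partial(ct^i)=(dc)t^i+(zc)t^{i-1}. \]
Since $d(zc)=-z\,dc$ and $z^2=0$, we have $\partial^2=0$. Thus $T$ is a complex of free $R$-modules, and $\HH_0(T)=R/\aaa$. Define $\pi:T\to E$ in each degree by
\[ \pi(ct^i)=\begin{cases} c & \text{if } c\in C_0=R,\\ c+N & \text{if } c\in C_1,\\ 0 & \text{if } c\in C_q,\ q\geq2. \end{cases} \]
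This is a chain map. Indeed, in positive degrees both composites of $\pi$ with the differentials send $ct^i$ to $cz+N$ if $c\in C_0$, to $dc$ if $c\in C_1$, and to $0$ in the remaining cases, because $dC_2\subset N$.

Now take any free resolution $F$ of $R/\aaa$. By Lemma \ref{comparison} there are chain maps $T\to F\to E$ inducing the identity of $R/\aaa$, and their composite is homotopic to $\pi$. So the map induced by $\pi$ factors as
\[ \HH_{2n}(T\otimes_RM)\to\Tor^R_{2n}(R/\aaa,M)\to\HH_{2n}(E\otimes_RM). \]
By hypothesis, $z\otimes u=0$ in $C_1\otimes_RM$ for all $u\in M$. Hence $\HH_{2n}(E\otimes_RM)=M/\aaa M$, and $t^n\otimes u$ is a cycle of $T\otimes_RM$ whose class is sent to $u+\aaa M$. The composite above is therefore surjective, and so is its second map.
\end{proof}

\begin{rem}
The complex $T$ is the one underlying Tate's adjunction of a variable to kill $z$ \cite{Ta}; its multiplication plays no role here. The complex $E$ is obtained by splicing copies of the extension
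\[ 0\to R/\aaa\to C_1/N\to R\to R/\aaa\to0. \]
The class in $\mathrm{Ext}^2_R(R/\aaa,R/\aaa)$ defined by $\lambda$, and its action on Tor, also appear in A. J. de Jong's account of Avramov's theorem \cite{dJ}, where they are studied through a derivation of a Tate resolution.
\end{rem}

\section{Descent: the injectivity theorem}

Throughout this section $f:\locala\to\localb$ is a local homomorphism and $M$ is a $B$-module with $\nnn M\neq M$. The case of main interest is $M=B$.

\begin{thm}\label{main}
If $\Tor^A_q(k,M)=0$ for all sufficiently large $q$, then the canonical map
\[ \alpha:\HH_2(A,k,l)\to\HH_2(B,l,l) \]
is injective.
\end{thm}

For $M=B$ this is \cite[Theorem 2.1]{ABM1}. The proof given there also factors $f$ through a polynomial algebra, and the estimate in our Step 3 corresponds to \cite[Lemma 2.3]{ABM1}.

\begin{proof}
Choose $x$, $y$, $K$ and $L$ as in Lemma \ref{koszul}. It is enough to prove that $\beta:\HH_1(K)\otimes_kl\to\HH_1(L)$ is injective, so suppose it is not. After multiplication by a scalar, a nonzero element of its kernel can be written as $\sum_{j=1}^s[z_j]\otimes\overline{b_j}$, where $z_1,\dots,z_s\in K_1$ are cycles with $k$-linearly independent classes, $b_j\in B$, and $b_1=1$. Thus
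\begin{equation}\label{relation}
z_1+b_2z_2+\dots+b_sz_s=dw\quad\text{in }L_1
\end{equation}
for some $w\in L_2$. Only finitely many basis elements occur in $w$, so $w$ lies in the subcomplex $L'=K(f(x),y_1,\dots,y_r;B)$ for some members $y_1,\dots,y_r$ of $y$.

\smallskip
\emph{Step 1. A cycle that becomes zero over $B$.} Choose a surjective $A$-algebra homomorphism $P\to B$, where $P$ is a polynomial algebra on a possibly infinite set of variables. Extend it to $R=P[Y_1,\dots,Y_r]$ by $Y_i\mapsto y_i$, and put
\[ \aaa=\mmm R+(Y_1,\dots,Y_r),\qquad C=K(x,Y_1,\dots,Y_r;R). \]
Then $R/\aaa=k\otimes_AP$, and $C\to C\otimes_RB=L'$ is surjective. Lift $b_j$ to $\tilde b_j\in P$ and $w$ to $\tilde w\in C_2$. By (\ref{relation}), the cycle
\[ z=z_1+\tilde b_2z_2+\dots+\tilde b_sz_s-d\tilde w\in C_1 \]
maps to zero in $L'$. So its coordinates map to zero in $B$, and they annihilate $M$.

\smallskip
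\emph{Step 2. A linear form with value $1$ on it.} Choose a $k$-linear map $\mu:\HH_1(K)\to k$ with $\mu[z_1]=1$ and $\mu[z_j]=0$ for $j\geq2$. Sending the $Y_i$ and the corresponding exterior generators to zero defines a chain map $C\to K\otimes_AP$, which is $R$-linear if we view $P$ as $R/(Y_1,\dots,Y_r)$. As $P$ is a free $A$-module, we obtain an $R$-linear map
\[ \lambda:\HH_1(C)\to\HH_1(K\otimes_AP)=\HH_1(K)\otimes_AP\xrightarrow{\mu\otimes1}k\otimes_AP=R/\aaa, \]
and $\lambda[z]=1$. Since $\aaa M\subset\nnn M\neq M$, Proposition \ref{key} gives
\[ \Tor^R_{2n}(R/\aaa,M)\neq0\quad\text{for all }n\geq0. \]

\emph{Step 3. Back to $A$.} Let $G$ be a free resolution of $k$ over $A$. The complex $K(Y_1,\dots,Y_r;R)$ resolves $P$, and $P$ is free over $A$, so $G\otimes_AK(Y_1,\dots,Y_r;R)$ is a free resolution of $k\otimes_AP=R/\aaa$ over $R$. Hence
\[ \Tor^R_*(R/\aaa,M)=\HH_*\big(G\otimes_AK(y_1,\dots,y_r;M)\big). \]
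Filter the complex on the right by the degree $i=0,\dots,r$ of the Koszul factor. The $i$th quotient is a direct sum of copies of $G\otimes_AM$ with degrees raised by $i$. From Step 2 and the long exact homology sequences we conclude that
\begin{equation}\label{window}
\text{for every $n\geq0$ there is some $q\in[2n-r,2n]$ with }\Tor^A_q(k,M)\neq0.
\end{equation}
This contradicts the hypothesis.
\end{proof}

When $r$ is known in advance, finitely many vanishing Tor modules suffice:

\begin{thm}\label{precise}
Assume that $\nnn=\mmm B+(y_1,\dots,y_r)$, where $r\geq0$. If there is some $n>0$ such that $\Tor^A_q(k,M)=0$ for all $q\in[2n-r,2n]$, then $\alpha$ is injective.
\end{thm}

\begin{proof}
In the preceding proof take $y=\{y_1,\dots,y_r\}$ and $L'=L$. If $\alpha$ is not injective we reach (\ref{window}), which is contrary to the assumption.
\end{proof}

For $M=B$, the case $r=0$ contains \cite[Theorem 2.2]{ABM1}. The general case gives \cite[Theorem 2.4(ii)]{ABM1} without the hypothesis that $\mmm$ has a minimal set of generators.

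\section{Descent: consequences}

\subsection{Descent of formal regularity}

\begin{thm}\label{descent}
Formal regularity with the discrete topology passes from $B$ to $A$ along any local homomorphism $A\to B$ of finite flat dimension between arbitrary local rings.
\end{thm}

\begin{proof}
Let $k$ and $l$ be the residue fields. We have $\Tor^A_q(k,B)=0$ for large $q$, so by Theorem \ref{main} the space $\HH_2(A,k,k)\otimes_kl=\HH_2(A,k,l)$ embeds in $\HH_2(B,l,l)$. If the latter is zero, then $\HH_2(A,k,k)=0$.
\end{proof}

This is \cite[Theorem 3.1]{ABM1}. By the same proof, it is enough that some $B$-module $M$ with $\nnn M\neq M$ have finite flat dimension over $A$. The other applications in \cite[Section 3]{ABM1}, among them descent from perfectoid algebras and the non-noetherian forms of Kunz's theorem, use Section 2 of that paper only through its Theorems 2.1 and 2.2. They can therefore be based on Theorems \ref{main} and \ref{precise}.

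\begin{ex}
There is also a notion of formal regularity with the $\mmm$-adic topology in \cite{ABM1}, defined by $\varinjlim_n\HH^2(A/\mmm^n,k,V)=0$ for all $k$-vector spaces $V$. Theorem \ref{descent} does not hold for that notion. Let $k$ be a field and put
\[ A=k[X]/(X^2),\qquad B=k[X^{1/2^\infty}]/(X^2). \]
Then $B$ is local, and it is free over $A$ on the $X^a$ with $a\in\mathbb{Z}[1/2]\cap[0,1)$. Its maximal ideal is idempotent, so $B$ satisfies the adic condition. The ring $A$ does not: here $\mmm^2=0$, and Lemma \ref{koszul} shows that $\HH_2(A,k,k)\simeq k$.
\end{ex}

\subsection{A result of Gulliksen}

Proposition \ref{key} also gives a direct proof of the statement from which this circle of ideas started (\cite[1.4.9]{GL}; see also \cite[Proposition 1]{ABM2}).

\begin{cor}
Let $\locala$ be a local ring and $\aaa$ a proper ideal, generated by a family $x$ whose image is a basis of $\aaa/\mmm\aaa$. If $\Tor^A_{2n}(A/\aaa,k)=0$ for some $n>0$, then $\HH_1(K(x;A))$ has no direct summand isomorphic to $A/\aaa$.
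\end{cor}

\begin{proof}
Such a summand gives a cycle $z$ and a linear map $\lambda:\HH_1(K(x;A))\to A/\aaa$ with $\lambda[z]=1$. By the choice of $x$, the coordinates of $z$ lie in $\mmm$. Proposition \ref{key} with $M=k$ then shows that $\Tor^A_{2n}(A/\aaa,k)$ maps onto $k$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM1} S. Alvite, N. G. Barral and J. Majadas, \emph{Formally regular rings and descent of regularity}, arXiv:2207.04450.

\bibitem{ABM2} S. Alvite, N. G. Barral and J. Majadas, \emph{On a theorem of Gulliksen on the homology of local rings}, arXiv:2207.02153.

\bibitem{An} M. Andr\'e, \emph{Homologie des alg\`ebres commutatives}, Grundlehren Math. Wiss. 206, Springer, 1974.

\bibitem{Av1} L. L. Avramov, \emph{Flat morphisms of complete intersections}, Dokl. Akad. Nauk SSSR 225 (1975), 11--14.

\bibitem{Av2} L. L. Avramov, \emph{Descente des d\'eviations par homomorphismes locaux et g\'en\'eration des id\'eaux de dimension projective finie}, C. R. Acad. Sci. Paris S\'er. I Math. 295 (1982), 665--668.

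\bibitem{BIM} B. Bhatt, S. B. Iyengar and L. Ma, \emph{Regular rings and perfect(oid) algebras}, Comm. Algebra 47 (2019), 2367--2383.

\bibitem{GL} T. H. Gulliksen and G. Levin, \emph{Homology of local rings}, Queen's Papers in Pure and Applied Mathematics 20, Queen's University, Kingston, 1969.

\bibitem{dJ} A. J. de Jong, post on the Stacks Project Blog, \url{https://www.math.columbia.edu/~dejong/wordpress/?p=1514}.

\bibitem{Mac} S. Mac Lane, \emph{Homology}, Grundlehren Math. Wiss. 114, Springer, 1963.

\bibitem{MR} J. Majadas and A. G. Rodicio, \emph{Smoothness, regularity and complete intersection}, London Math. Soc. Lecture Note Ser. 373, Cambridge University Press, 2010.

\bibitem{Ta} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957), 14--27.

\end{thebibliography}

\end{document}
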